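\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ip[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-uniqueness in $L^2$ for the Periodic Quintic NLS]{Non-uniqueness at the $L^2$ Endpoint for the Periodic Quintic NLS with a Small Continuous Potential}
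\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that uniqueness in the critical space $L^2(\T)$ fails for the quintic nonlinear Schr\"odinger equation once an arbitrarily small continuous real potential is added. For either sign of the nonlinearity and every nonzero smooth datum, we construct such a potential and two distinct mass-conserving solutions in $C_tL^2_x\cap L^6_{t,x}$. Both are continuous for positive times and are strong limits of smooth solutions. On the line, solutions in this class are unique for every bounded potential. The proof uses maximizers of the sharp logarithmic $L^6$ Strichartz inequality to amplify a difference between two solutions at infinitely many scales. The equation without potential remains open.
\end{abstract}
\maketitle

\section{Introduction}
Let $\T=\R/(2\pi\Z)$ and $\mu=\pm1$. We study the Cauchy problem
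\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\partial_x^2u=\mu|u|^4u+V(t,x)u,\\
u(0)=u_0\in L^2(\T),
\end{cases}\tag{NLS$_V$}
\end{equation}
where $V$ is real and bounded. Regular solutions conserve the mass $\norm{u(t)}_2^2$. The quintic term is critical with respect to the mass, and the potential is a term of lower order.

Write $S(t)=e^{it\partial_x^2}$. By an \emph{$L^2$ solution} on $[0,T]$ we mean a function
\[
u\in C([0,T];L^2(\T))\cap L^6([0,T]\times\T)
\]
which satisfies, in $H^{-1}(\T)$,
\begin{equation}\label{duhamel}
u(t)=S(t)u_0-i\int_0^tS(t-t')\bigl(\mu|u|^4u+Vu\bigr)(t')\,dt'.
\end{equation}
On the line this is the usual uniqueness class \cite{CW}. A bounded potential plays no role there, since $\norm{Vu}_{L^1_tL^2_x}\le T\norm V_\infty\norm u_{L^\infty_tL^2_x}$. For the same reason it does not affect the $L^2$ theory on $\T$ for powers below five \cite{B,DFGGL}.

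Our purpose is to show that the quintic equation on $\T$ behaves differently. The harmonic analysis input concerns the resonant part of the nonlinearity. For a finitely supported sequence $v=(v_n)_{n\in\Z}$, put
\[
Ev(y,\tau):=\sum_nv_ne^{i(ny-n^2\tau)},\qquad \cR(v):=E^*\bigl(|Ev|^4Ev\bigr),
\]
where $(y,\tau)\in\T^2$ and $(E^*g)_n:=\int_{\T^2}g\,e^{-i(ny-n^2\tau)}$. All tori carry their probability measure.

\begin{theorem}\label{thm:states}
For every $\Omega\ge1$ there are a finitely supported sequence $\Psi$ and a number $\omega\sim\Omega$ such that
\[
\norm\Psi_{\ell^2}=1,\qquad\norm{E\Psi}_{L^6(\T^2)}^6=\omega,\qquad\norm{\cR(\Psi)-\omega\Psi}_{\ell^2}\lesssim\omega^{1/2}.
\]
The implicit constants are absolute.
\end{theorem}

Thus a small multiple $a\Psi$ can rotate very quickly under the resonant flow, at rate $a^4\omega$, while a tiny force of size $a^5\omega^{1/2}$ keeps its shape fixed. We use this to prove our main result. Let $A=A(\T)$ be the Wiener algebra of absolutely convergent Fourier series. It contains $H^s(\T)$ for $s>\frac12$.

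\begin{theorem}\label{thm:main}
Let $\mu=\pm1$, let $u_0\in A$ be nonzero, and let $\varepsilon>0$. There are $T>0$, a continuous function $V:[0,T]\times\T\to\R$ with $\norm V_\infty\le\varepsilon$, and two $L^2$ solutions $w^+,w^-$ of \eqref{NLS} with datum $u_0$ such that
\[
w^+(t)\ne w^-(t)\qquad\text{for every }t\in(0,T].
\]
Moreover:
\begin{enumerate}
\item[(a)] both solutions conserve mass and belong to $C((0,T];A)$;
\item[(b)] each is a limit in $C([0,T];L^2)$ of smooth solutions whose data converge to $u_0$ in $A$ and whose smooth real potentials converge uniformly to $V$;
\item[(c)] if $u_0$ is smooth, then $V$ is smooth on $(0,T]\times\T$.
\end{enumerate}
\end{theorem}

For example, uniqueness fails for the defocusing equation with a constant datum of arbitrarily small mass.

Theorem \ref{thm:main} does not decide whether the equation with $V=0$ is well-posed in $L^2(\T)$. It shows that no proof of uniqueness in the above class, or among limits of smooth solutions as in (b), can be stable under small continuous potentials. This is so even for smooth data of small mass, and even if no regularity of the data-to-solution map is required.

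\subsection{Context and previous work}
Suppose first that $V=0$. Bourgain \cite{B} proved local well-posedness in $H^s(\T)$ for $s>0$, and observed that the $L^6$ Strichartz estimate loses at least a logarithm. Christ, Colliander and Tao \cite{CCT} proved instability for $s<0$ and conjectured well-posedness for all $s\ge0$.

The range $s>0$ is now understood. Skouloudis and Yu \cite{SY} obtained global well-posedness for small mass, from a lossless $L^6$ estimate on intervals of length $(\log N)^{-C}$. Their paper is the starting point of the present one. For large data, Dodson \cite{D} reached $s>\frac13$. Xu, Yang and Zhang \cite{XYZ} then treated all $s>0$, below the ground state mass if $\mu=-1$. They also proved uniqueness among all distributional solutions in $C_tH^s_x$. The corresponding global theory for the cubic equation on $\T^2$ is due to Herr and Kwak \cite{HK1,HK2}.

The size of the Strichartz loss is also known. Set
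\[
K(N):=\max\bigl\{\norm{Ev}_6^6:\ \supp v\subset[-N,N],\ \norm v_{\ell^2}=1\bigr\}.
\]
Then
\begin{equation}\label{sharp}
K(N)\sim\log N\qquad(N\ge2).
\end{equation}
The lower bound is in \cite{B}. The upper bound was proved by Deng, Fan, Guo, Guo and Luo \cite[Corollary 1.2]{DFGGL} and by Li and Yung \cite[Theorem 1.2]{LY}. It is the only deep result that we use.

At $s=0$, the known negative results concern the regularity of the solution map. Kishimoto \cite{K} showed that it cannot be smooth. Herr and Kwak \cite{HK2} showed that it is not uniformly continuous on $\T^2$, and the analogous statement on $\T$ is noted in \cite{DFGGL}. These results are compatible with uniqueness. The non-uniqueness theorems of Christ \cite{Ch} and Peng \cite{P} concern generalized solutions of cubic equations outside the standard uniqueness class. The rough potentials of Mauser, Wu and Zhao \cite{MWZ} cause a loss of regularity for the cubic equation. To our knowledge, Theorem \ref{thm:main} is the first non-uniqueness result in $C_tL^2_x\cap L^6_{t,x}$ for a quintic equation on the circle.

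Several ideas in the proof are borrowed. Nearby amplitudes producing distant phases is the mechanism behind the instability in \cite{HK2}. Stationary waves of resonant systems appear in the work of Faou, Germain and Hani \cite{FGH}. Geometric optics in the Wiener algebra is developed in \cite{JMR,CDS}. Vishik \cite{V} and Albritton, Bru\'e and Colombo \cite{ABC} proved non-uniqueness for fluid equations by choosing an external term in its natural class, and we take the same point of view.

\subsection{Proof outline}
We divide $(0,T]$ into dyadic intervals $[\lambda,2\lambda]$. At time $\lambda$ the two solutions differ by about $\lambda^6$. On $[\lambda,2\lambda]$, an oscillatory potential of size $O(\lambda)$ performs four operations.
\begin{enumerate}
\item It creates in both solutions the same high-frequency copy of $\lambda^4\Psi$, where $\omega\sim\lambda^{-21}$.
\item It uses the difference between the solutions to make the two amplitudes slightly unequal. The quintic term then turns the relative phase through a full circle.
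\item While the copies are out of phase, it feeds part of their difference back to low frequencies. The low-frequency difference grows to about $(2\lambda)^6$.
\item When the copies agree again, it removes them.
\end{enumerate}
The copies contribute $\sum_\lambda\lambda\cdot\lambda^{24}\omega<\infty$ to the sixth power of the $L^6$ norm. Their accumulated nonlinear phase is of order $\sum_\lambda\lambda\cdot\lambda^{16}\omega=\infty$. This is why a finite $L^6$ norm does not give uniqueness.

We carry out these steps exactly in an averaged system. The high-frequency parts of both solutions are prescribed, and the coupling is determined from them. We then realize the averaged system inside \eqref{NLS}, with an error on each interval that is as small as we wish.

\subsection{Organization of the paper}
Section \ref{sec:2} contains two preliminary lemmas. Theorem \ref{thm:states} is proved in \S\ref{sec:3}. The averaged system is derived in \S\ref{sec:4}, and Theorem \ref{thm:main} is proved in \S\ref{sec:5}.

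\subsection{Notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Inner products are linear in the first variable. A norm without subscript is the $\ell^2$ norm of a sequence or the norm of an operator between Hilbert spaces. The norm of $A(\T^d)$ is the sum of the absolute values of the Fourier coefficients.

\section{Setup and Preliminary Lemmas}\label{sec:2}
The space $A$ is a Banach algebra, and $S(t)$ is a strongly continuous group of isometries on it. Hence, if $V\in C(I;A)$, the equation in \eqref{NLS} is locally well-posed in $A$ in both time directions. Its solutions conserve mass, depend continuously on the datum and on $V\in C(I;A)$, and continue as long as their norm is bounded. They are smooth if the datum and $V$ are smooth.

For $U,V\in C(I;A)$ and $I=[t_1,t_2]$, define the \emph{defect} of $U$ by
\[
e(t):=U(t)-S(t-t_1)U(t_1)+i\int_{t_1}^tS(t-t')\bigl(\mu|U|^4U+VU\bigr)(t')\,dt'.
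\]

\begin{lemma}[Stability]\label{lem:stab}
For each $M\ge1$ there is $C_M\ge1$ with the following property. Let $|I|\le1$, and let $U,V$ have norm at most $M$ in $C(I;A)$. If $w_1\in A$ and
\[
\delta:=\norm{w_1-U(t_1)}_A+\sup_I\norm e_A\le C_M^{-1},
\]
then the solution with $w(t_1)=w_1$ exists on $I$, and $\sup_I\norm{w-U}_A\le C_M\delta$. Also, any two solutions of norm at most $M$ in $C(I;A)$ satisfy
\[
\sup_I\norm{w-\tilde w}_A\le C_M\norm{w(t_1)-\tilde w(t_1)}_A.
\]
\end{lemma}
\begin{proof}
On the ball of radius $M+1$ in $A$, the map $w\mapsto\mu|w|^4w+Vw$ has Lipschitz constant at most $\Lambda=5(M+1)^4+M$. Gronwall's inequality and a continuity argument give both claims with $C_M=2e^\Lambda$.
\end{proof}

The equations $n_1+n_2=n_3+n_4$ and $n_1^2+n_2^2=n_3^2+n_4^2$ force $\{n_1,n_2\}=\{n_3,n_4\}$. Therefore $\cC(v):=E^*(|Ev|^2Ev)$ satisfies
\begin{equation}\label{cubic}
\cC(v)_n=\bigl(2\norm v^2-|v_n|^2\bigr)v_n,\qquad\norm{\cC(v)}\le2\norm v^3,\qquad\norm{Ev}_4^4\le2\norm v^4.
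\end{equation}
The next lemma is the classical interpolation property of $\Lambda(2)$ sets \cite{R}. It is what makes our potential bounded, although $E\Psi$ has very high peaks.

\begin{lemma}[Bounded lifts]\label{lem:lift}
For every finitely supported sequence $f$ there is a trigonometric polynomial $g$ on $\T^2$ with $E^*g=f$ and $\norm g_\infty\lesssim\norm f$.
\end{lemma}
\begin{proof}
H\"older's inequality gives $\norm v^3=\norm{Ev}_2^3\le\norm{Ev}_1\norm{Ev}_4^2$. By \eqref{cubic}, $\norm v\le\sqrt2\norm{Ev}_1$. Extend the functional $Ev\mapsto\ip vf$ to $L^1(\T^2)$ by the Hahn--Banach theorem. This gives $g_0\in L^\infty$ with $E^*g_0=f$ and $\norm{g_0}_\infty\le\sqrt2\norm f$. Now convolve $g_0$ with a product of de la Vall\'ee Poussin kernels whose multiplier equals one at $(n,-n^2)$ for all $n\in\supp f$.
\end{proof}

\section{Proof of Theorem \ref{thm:states}}\label{sec:3}
Let $J=\lceil\Omega\rceil$. By \eqref{sharp}, $K(5^{2J})-K(5^J)\lesssim J$. Hence there is $N=5^j$, with $J\le j<2J$, such that
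\begin{equation}\label{slow}
K(5N)\le K(N)+C_0,
\end{equation}
where $C_0$ is absolute. Let $\Psi$ attain the maximum defining $K(N)$, and put $\omega=K(N)$. Then $\omega\ge1$ and $\omega\sim\Omega$.

The function $v\mapsto\norm{Ev}_6^6$ is convex. Its derivative at $\Psi$ in the direction $h$ is $6\Re\ip{\cR(\Psi)}h$. By the Lagrange multiplier rule, the restriction of $\cR(\Psi)$ to $[-N,N]$ is a multiple of $\Psi$. The multiple is $\ip{\cR(\Psi)}\Psi=\omega$. It follows that
\[
\rho:=\cR(\Psi)-\omega\Psi
\]
is supported in $\{N<|n|\le5N\}$.

Suppose that $\rho\neq0$, and let $h=\rho/\norm\rho$. This is a unit vector orthogonal to $\Psi$. For $0<\delta\le1$, convexity and \eqref{slow} give
\[
\omega+6\delta\norm\rho\le\norm{E(\Psi+\delta h)}_6^6\le(1+\delta^2)^3K(5N)\le(1+7\delta^2)(\omega+C_0).
\]
Taking $\delta=\omega^{-1/2}$ yields $\norm\rho\lesssim\omega^{1/2}$. \qed

\section{The Averaged System}\label{sec:4}
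\subsection{Couplings}
Fix $u_0\in A\setminus\{0\}$ and an integer $j_0$ with $\widehat{u_0}(j_0)\ne0$. Let
\[
\psi_1=e^{ij_0x},\qquad\psi_2=e^{i(j_0+1)x},\qquad H=\spn\{\psi_1,\psi_2\}\subset L^2(\T),
\]
and let $P$ be the orthogonal projection onto $H$. It commutes with $S(t)$, and $Pu_0\ne0$.

\begin{definition}
A \emph{coupling} on a compact interval $I$ is a continuous family of linear maps $B(t):H\to X$ which vanishes near the endpoints of $I$. Here $X$ is a space of finitely supported sequences with $\dim X\le3$. For $u\in L^2(\T)$ we write $Bu$ for $BPu$.
\end{definition}

The \emph{averaged system} with coupling $B$ is
\begin{equation}\label{avg}
\begin{cases}
i\partial_tu+\partial_x^2u=\mu\bigl(|u|^4+6\norm v^2|u|^2+3\norm{Ev}_4^4\bigr)u+B^*v,\\[2pt]
i\partial_tv=\mu\bigl(\cR(v)+6\norm u_2^2\,\cC(v)+3\norm u_4^4\,v\bigr)+Bu.
\end{cases}
\end{equation}
We consider solutions with $u\in C(I;A)$ and $v\in C^1(I;X)$. The first equation is understood in Duhamel form.

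\subsection{Realization by a potential}
For $L\in\N$ put $k_n=L^3+Ln$ and
\begin{equation}\label{vL}
v_L(t,x):=\sum_nv_n(t)e^{i(k_nx-k_n^2t)}.
\end{equation}
Note that $\norm{v_L(t)}_2=\norm{v(t)}$ and $\norm{v_L(t)}_A=\norm{v(t)}_{\ell^1}$ do not depend on $L$.

\begin{proposition}\label{prop:real}
Let $B$ be a coupling on $I$. There are real potentials $V_L\in C(I;A)$, $L\in\N$, such that
\[
\norm{V_L(t)}_\infty\lesssim\norm{B(t)},\qquad\sup_L\sup_I\norm{V_L}_A<\infty,
\]
and the following holds. For every solution $(u,v)$ of \eqref{avg}, the defect of $u+v_L$ with respect to $V_L$ tends to zero in $C(I;A)$ as $L\to\infty$. The implicit constant is absolute, and $V_L$ is smooth if $B$ is smooth.
\end{proposition}

\begin{proof}
\emph{Step 1: the potential.} Apply Lemma \ref{lem:lift} to an orthonormal basis of $X$ and extend linearly. Since $\dim X\le3$, we obtain trigonometric polynomials $g_m(t)$, $m=1,2$, depending linearly on $B(t)$, with
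\[
E^*g_m(t)=B(t)\psi_m,\qquad\norm{g_m(t)}_\infty\lesssim\norm{B(t)}.
\]
On $\T^4$, with variables $(x,\zeta,y,\tau)$, define
\[
\cV(t)=2\Re\sum_{m=1}^2e^{i\zeta}g_m(t)(y,\tau)\,\overline{\psi_m(x)},\qquad\cU(t)=u(t,x)+e^{i\zeta}Ev(t)(y,\tau).
\]
For $W\in A(\T^4)$ let
\[
\bigl(\Pi_L(t)W\bigr)(x)=W\bigl(x,\ L^3x-L^6t,\ Lx-2L^4t,\ L^2t\bigr).
\]
The map $\Pi_L(t):A(\T^4)\to A$ has norm one and respects products and conjugation. Set $V_L=\Pi_L\cV$. This potential depends only on $B$ and satisfies the stated bounds. Also $\Pi_L\cU=u+v_L$.

\emph{Step 2: the resonances.} The map $\Pi_L(t)$ sends $e^{i(jx+h\zeta+ny-l\tau)}$ to $e^{i(\xi x-\nu t)}$, where
\[
\xi=j+hL^3+nL,\qquad\nu=hL^6+2nL^4+lL^2.
\]
We have
\begin{equation}\label{phase}
\xi^2-\nu=(h^2-h)L^6+2n(h-1)L^4+2jhL^3+(n^2-l)L^2+2jnL+j^2.
\end{equation}
This polynomial in $L$ is constant in exactly two cases:
\[
\text{(I)}\quad h=n=l=0,\qquad\qquad\text{(II)}\quad h=1,\ j=0,\ l=n^2.
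\]
Let $Q$ be the Fourier projection onto these frequencies, and let $W=\mu|\cU|^4\cU+\cV\cU$. Write $f=Ev$. The coefficients of $1$ and of $e^{i\zeta}$ in $W$ are
\begin{align*}
W_0&=\mu\bigl(|u|^4+6|f|^2|u|^2+3|f|^4\bigr)u+\sum_mf\,\overline{g_m}\,\psi_m,\\
W_1&=\mu\bigl(|f|^4+6|u|^2|f|^2+3|u|^4\bigr)f+\sum_mu\,\overline{\psi_m}\,g_m.
\end{align*}
The frequencies (I) are extracted by averaging $W_0$ in $(y,\tau)$. Since $\ip f{g_m}=\ip v{B\psi_m}$, this gives the right side of the first equation in \eqref{avg}. The frequencies (II) are extracted by averaging $W_1$ in $x$ and applying $E^*$. This gives the right side of the second equation. Consequently
\[
(i\partial_t+\partial_x^2)(u+v_L)=\Pi_LQW,
\]
and the defect of $u+v_L$ is
\[
e_L(t)=i\int_{t_1}^tS(t-t')\Pi_L(t')(1-Q)W(t')\,dt',\qquad t_1=\min I.
\]

\emph{Step 3: the limit.} Since $W\in C(I;A(\T^4))$, its Fourier series converges in that space. The map $W\mapsto e_L$ has norm at most $|I|$ for every $L$. It therefore suffices to treat a single frequency outside (I) and (II), with a continuous coefficient $c(t)$. Its contribution has norm
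\[
\Bigl|\int_{t_1}^tc(t')e^{i(\xi^2-\nu)t'}\,dt'\Bigr|.
\]
By \eqref{phase}, $|\xi^2-\nu|\to\infty$. The integral thus tends to zero uniformly in $t$, by the Riemann--Lebesgue lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}
From now on implicit constants may depend on $u_0$, and $T\in(0,1)$ is sufficiently small in terms of $u_0$. No implicit constant depends on $T$. For $k\ge1$ put
\[
\lambda_k=2^{-k}T,\qquad I_k=[\lambda_k,2\lambda_k].
\]
On a given interval we drop the index and write $\lambda=\lambda_k$, so that $t\sim\lambda$.

\subsection{The high-frequency amplitudes}\label{sec:5.1}
Apply Theorem \ref{thm:states} with $\Omega=\lambda^{-21}$. We obtain $\Psi$, $\omega$ and $\rho=\cR(\Psi)-\omega\Psi$ with
\begin{equation}\label{param}
\omega\sim\lambda^{-21},\qquad\norm\rho\lesssim\lambda^{-11}.
\end{equation}
Let $X_k=\spn\{\Psi,\rho,\cC(\Psi)\}$.

Fix a function $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac14,\frac34]$. Fix also a smooth real function $\Gamma$ on $[0,1]$ with $\Gamma=0$ on $[0,\frac13]$ and $\Gamma=2\pi$ on $[\frac23,1]$. Define $\sigma>0$ by
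\begin{equation}\label{sigma}
2\sigma\int_0^1\sin^2\Gamma(s)\,ds=2^{12}-1.
\end{equation}
For $t\in I_k$, write $s=t/\lambda-1$ and set
\begin{gather*}
\theta(t)=\Gamma(s),\qquad p=-\sigma\lambda^3\sin\theta,\qquad\kappa=\frac{p-\theta'}{2\mu\omega\lambda^{16}},\\
r_\pm=\lambda^4\chi(s)(1\pm\kappa)^{1/4},\qquad\theta_\pm(t)=\int_\lambda^t\Bigl(-\mu\omega r_\pm^4\pm\frac p2\Bigr)dt',\qquad\alpha_\pm=r_\pm e^{i\theta_\pm}.
\end{gather*}
Primes denote derivatives in $t$. The functions $p$ and $\kappa$ are supported in the middle third of $I_k$. By \eqref{param},
\begin{equation}\label{kappa}
|\kappa|\lesssim\lambda^4,\qquad|\kappa'|\lesssim\lambda^3.
\end{equation}
Thus $\alpha_\pm$ are smooth, are $O(\lambda^4)$, and vanish near the endpoints of $I_k$. The scalar forces needed to produce them are
\begin{equation}\label{phi}
\varphi_\pm:=i\alpha_\pm'-\mu\omega|\alpha_\pm|^4\alpha_\pm=ir_\pm'e^{i\theta_\pm}\mp\frac p2\alpha_\pm.
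\end{equation}

\begin{lemma}\label{lem:amp}
On $I_k$ we have $|\varphi_\pm|\lesssim\lambda^3$, $|\varphi_+-\varphi_-|\lesssim\lambda^7$, and
\begin{equation}\label{work}
2\Im\bigl[(\alpha_+-\alpha_-)\overline{(\varphi_+-\varphi_-)}\bigr]=2\sigma\lambda^{11}\sin^2\theta+O(\lambda^{15}).
\end{equation}
\end{lemma}
\begin{proof}
Since $\chi=1$ on the support of $\kappa$, we have $\mu\omega(r_+^4-r_-^4)=p-\theta'$. Hence $(\theta_+-\theta_-)'=\theta'$, and so $\theta_+-\theta_-=\theta$.

Outside the middle third, $\theta\in\{0,2\pi\}$ and $p=\kappa=0$. There $\alpha_+=\alpha_-$ and $\varphi_+=\varphi_-=O(\lambda^3)$, so all the claims hold.

On the middle third, $\chi=1$, and \eqref{kappa} gives $r_\pm'=O(\lambda^7)$. Hence $\varphi_\pm=O(\lambda^7)$. By \eqref{phi}, the left side of \eqref{work} equals
\[
-2p\,r_+r_-\sin\theta-(r_+^2+r_-^2)'+2(r_+r_-)'\cos\theta.
\]
Both $r_+^2+r_-^2$ and $r_+r_-$ are $\lambda^8$ times a smooth even function of $\kappa$. Their derivatives are therefore $O(\lambda^8|\kappa\kappa'|)=O(\lambda^{15})$. Finally $r_+r_-=\lambda^8+O(\lambda^{16})$, and \eqref{work} follows from the definition of $p$.
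\end{proof}

Define
\[
Y(t)=\lambda^{12}+2\sigma\lambda^{11}\int_\lambda^t\sin^2\theta\,dt',\qquad t\in I_k.
\]
By \eqref{sigma}, $Y(2\lambda)=(2\lambda)^{12}$. So $Y$ is a continuous nondecreasing function on $(0,T]$, and $Y(t)\sim t^{12}$.

\subsection{Non-uniqueness for the averaged system}
\begin{proposition}\label{prop:avg}
There are functions $u^\pm\in C([0,T];A)$, a real function $\vartheta$, and a coupling $B$ on each $I_k$ such that the following hold.
\begin{enumerate}
\item[(i)] With $v^\pm=e^{-i\vartheta}\alpha_\pm\Psi$, both $(u^+,v^+)$ and $(u^-,v^-)$ solve \eqref{avg} on each $I_k$.
\item[(ii)] $u^\pm(0)=u_0$ and $\norm{u^+(t)-u^-(t)}_2\sim t^6$.
\item[(iii)] $\norm{B(t)}\lesssim t$.
\end{enumerate}
If $u_0$ is smooth, then $B$ is smooth on each $I_k$.
\end{proposition}

\begin{proof}
\emph{Step 1: a closed system.} Our unknowns are $(u^+,u^-,\vartheta)\in A\times A\times\R$. On $I_k$ put $v^\pm=e^{-i\vartheta}\alpha_\pm\Psi$ and
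\begin{align*}
F^\pm&=e^{-i\vartheta}\varphi_\pm\Psi-\mu Z^\pm,\\
Z^\pm&=e^{-i\vartheta}|\alpha_\pm|^4\alpha_\pm\rho+6\norm{u^\pm}_2^2\,\cC(v^\pm)+3\bigl(\norm{u^\pm}_4^4-\norm{u^-}_4^4\bigr)v^\pm.
\end{align*}
The vectors $F^\pm$ lie in $X_k$ and vanish near the endpoints of $I_k$. Whenever $Pu^+$ and $Pu^-$ are linearly independent, define $B:H\to X_k$ by
\begin{equation}\label{defB}
Bu^+=F^+,\qquad Bu^-=F^-.
\end{equation}
We solve
\begin{equation}\label{closed}
i\partial_tu^\pm+\partial_x^2u^\pm=\cN^\pm+B^*v^\pm,\qquad\vartheta'=3\mu\norm{u^-}_4^4,
\end{equation}
where
\[
\cN^\pm=\mu\bigl(|u^\pm|^4+6r_\pm^2|u^\pm|^2+3r_\pm^4\norm{E\Psi}_4^4\bigr)u^\pm.
\]
The right side of \eqref{closed} is continuous in $t>0$. It is locally Lipschitz in the unknowns on the open set where $Pu^\pm$ are independent. So \eqref{closed} is locally solvable there.

A solution of \eqref{closed} gives two solutions of \eqref{avg} with the same coupling. The first equation of \eqref{avg} is contained in \eqref{closed}. For the second, use $\cR(c\Psi)=|c|^4c(\omega\Psi+\rho)$, \eqref{phi} and the equation for $\vartheta$ to obtain
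\[
i\partial_tv^\pm-\mu\bigl(\cR(v^\pm)+6\norm{u^\pm}_2^2\,\cC(v^\pm)+3\norm{u^\pm}_4^4v^\pm\bigr)=F^\pm=Bu^\pm.
\]

\emph{Step 2: uniform bounds.} Choose $\psi\in H$ with $\norm\psi_2=1$ and $\ip\psi{u_0}=0$. For $n\ge1$, start \eqref{closed} at time $\lambda_n$ from
\[
u^-=u_0,\qquad u^+=u_0+\lambda_n^6\psi,\qquad\vartheta=0.
\]
Write $q=u^+-u^-$. We claim that the solution exists on $[\lambda_n,T]$ and satisfies
\begin{equation}\label{boot}
\begin{gathered}
\norm{u^\pm}_A\le2\norm{u_0}_A,\qquad\norm{Pu^-}_2\ge\tfrac12\norm{Pu_0}_2,\\
\norm q_2^2\le2Y,\qquad\dist_{L^2}(Pq,\C Pu^-)^2\ge\tfrac12Y.
\end{gathered}
\end{equation}
These inequalities are strict at time $\lambda_n$. They keep the solution bounded and away from the set where $Pu^\pm$ are dependent. It therefore suffices to assume them on an interval starting at $\lambda_n$ and to improve them there.

By \eqref{param}, \eqref{cubic} and \eqref{boot},
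\begin{equation}\label{Z}
\norm{Z^\pm}\lesssim\lambda^{20}\lambda^{-11}+\lambda^{12}+\norm q_2\lambda^4\lesssim\lambda^9.
\end{equation}
Lemma \ref{lem:amp} then gives
\begin{equation}\label{F}
\norm{F^\pm}\lesssim\lambda^3,\qquad\norm{F^+-F^-}\lesssim\lambda^7.
\end{equation}
Write $Pq=cPu^-+q^\perp$ with $q^\perp\perp Pu^-$. By \eqref{boot}, $|c|\lesssim\lambda^6$ and $\norm{q^\perp}_2\gtrsim\lambda^6$. Also $Bq^\perp=F^+-F^--cF^-$ has norm $O(\lambda^7)$. Testing $B$ on the orthogonal basis $Pu^-,q^\perp$, we find
\begin{equation}\label{B}
\norm B\lesssim\lambda.
\end{equation}
Thus $\cN^\pm+B^*v^\pm$ is bounded in $A$, and
\begin{equation}\label{near}
\norm{u^\pm(t)-S(t-\lambda_n)u_0}_A\lesssim t.
\end{equation}
For small $T$ this improves the first line of \eqref{boot}.

We turn to the difference, which solves
\begin{equation}\label{q}
i\partial_tq+\partial_x^2q=\cN^+-\cN^-+B^*(v^+-v^-).
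\end{equation}
Since $u^\pm$ are bounded,
\[
\norm{\cN^+-\cN^-}_2\lesssim\norm q_2+\lambda^8\lesssim\lambda^6.
\]
The functions $S(-t)u^\pm(t)$ are $C^1$ with values in $L^2$, which justifies the differentiations below. Using $Bq=F^+-F^-$, then \eqref{Z}, and then \eqref{work}, we get
\begin{align*}
\frac d{dt}\norm q_2^2&=2\Im\ip{v^+-v^-}{F^+-F^-}+O(\lambda^{12})\\
&=2\Im\bigl[(\alpha_+-\alpha_-)\overline{(\varphi_+-\varphi_-)}\bigr]+O(\lambda^{12})=Y'+O(t^{12}).
\end{align*}
Since $\norm{q(\lambda_n)}_2^2=Y(\lambda_n)$, it follows that
\begin{equation}\label{q1}
\norm{q(t)}_2^2=Y(t)+O(t^{13}).
\end{equation}

It remains to control the direction of $q$. The last term of \eqref{q} lies in $H$, and so does $q(\lambda_n)$. Hence
\begin{equation}\label{q2}
\norm{(1-P)q(t)}_2\lesssim t^7.
\end{equation}
By \eqref{defB} and \eqref{F},
\[
\Bigl|\frac d{dt}\ip q{u^-}\Bigr|\le|\ip{\cN^+-\cN^-}{u^-}|+|\ip{v^+-v^-}{F^-}|+|\ip q{\cN^-+B^*v^-}|\lesssim\lambda^6.
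\]
This inner product vanishes at time $\lambda_n$, so it is $O(t^7)$. With \eqref{q2} we obtain $|\ip{Pq}{Pu^-}|\lesssim t^7$. Therefore
\begin{align*}
\dist_{L^2}(Pq,\C Pu^-)^2&=\norm q_2^2-\norm{(1-P)q}_2^2-\frac{|\ip{Pq}{Pu^-}|^2}{\norm{Pu^-}_2^2}\\
&=Y(t)+O(t^{13}).
\end{align*}
As $Y\sim t^{12}$, this identity and \eqref{q1} improve the second line of \eqref{boot} for small $T$, independently of $n$. The claim follows.

\emph{Step 3: passage to the limit.} Denote the solution from Step 2 by $(u_n^+,u_n^-,\vartheta_n)$, and extend it to $[0,\lambda_n]$ as a constant. The functions $Pu_n^\pm$ and $\vartheta_n$ take values in finite-dimensional spaces. They are uniformly bounded and uniformly Lipschitz. Pass to a subsequence along which they converge uniformly.

The equation for $(1-P)u_n^\pm$ has right side $(1-P)\cN^\pm$, which involves neither $B$ nor $\vartheta$. For $m>n$, Gronwall's inequality therefore gives
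\[
\sup_{[\lambda_n,T]}\norm{u_m^\pm-u_n^\pm}_A\lesssim\norm{(u_m^\pm-u_n^\pm)(\lambda_n)}_A+\sup_{[0,T]}\norm{P(u_m^\pm-u_n^\pm)}_A.
\]
By \eqref{near}, both $u_m^\pm$ and $u_n^\pm$ are within $o(1)$ of $u_0$ in $A$ on $[0,\lambda_n]$ as $n\to\infty$. So the subsequence converges in $C([0,T];A)$, to limits with $u^\pm(0)=u_0$.

The bounds \eqref{boot} pass to the limit. In particular $Pu^\pm(t)$ are independent for $t>0$, and the couplings \eqref{defB} converge uniformly on each $I_k$. The limit thus solves \eqref{closed} on $(0,T]$ and satisfies \eqref{B} and \eqref{q1}. This proves (i)--(iii).

Suppose that $u_0$ is smooth. The functions $u^\pm$ are bounded, and $B^*v^\pm$ is bounded with values in $H$. Persistence of regularity gives $u^\pm\in C([0,T];H^m(\T))$ for all $m$. Repeated differentiation of \eqref{closed} then shows that $u^\pm$, $\vartheta$ and $B$ are smooth on each $I_k$.
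\end{proof}

\subsection{Proof of non-uniqueness}
We now transfer the two solutions to \eqref{NLS}. The point is that the stability constant on each interval is known before the frequency parameter $L$ is chosen.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $u^\pm$, $v^\pm$ and $B$ from Proposition \ref{prop:avg}. On $I_k$, let $V_L$ be the potentials given by Proposition \ref{prop:real}. They are the same for both signs. Choose $M_k$ so that
\[
\norm{V_L}_A\le M_k,\qquad\norm{u^\pm+v_L^\pm}_A+1\le M_k\qquad\text{on }I_k,\text{ for all }L.
\]
Let $C_k=C_{M_k}$ be the constant of Lemma \ref{lem:stab}, and define
\[
\eta_1=\lambda_1^7,\qquad\eta_{k+1}=\min\Bigl(\frac{\eta_k}{2C_k},\ \lambda_{k+1}^7\Bigr).
\]
Choose $L_k\ge\lambda_k^{-1}$ so large that both defects on $I_k$ are at most $\eta_{k+1}$ in $C(I_k;A)$. Set
\[
V=V_{L_k},\qquad U^\pm=u^\pm+v^\pm_{L_k}\qquad\text{on }I_k,
\]
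and $V(0,\cdot)=0$. Since $B$ and $v^\pm$ vanish near the endpoints of each $I_k$, the functions $V$ and $U^\pm$ belong to $C((0,T];A)$. Moreover $|V(t,x)|\lesssim t$. So $V$ is continuous on $[0,T]\times\T$, and $\norm V_\infty\le\varepsilon$ if $T$ is small. Property (c) follows from the last statements of Propositions \ref{prop:real} and \ref{prop:avg}.

\emph{Construction of the solutions.} Let $w_n^\pm$ solve the equation in \eqref{NLS} with $w_n^\pm(\lambda_n)=U^\pm(\lambda_n)$. Apply Lemma \ref{lem:stab} on $I_n,I_{n-1},\dots,I_1$ in turn. On $I_k$ the initial error and the defect are each at most $\eta_{k+1}$, and $2C_k\eta_{k+1}\le\eta_k\le1$. Hence $w_n^\pm$ exists on $[\lambda_n,T]$, and
\[
\sup_{I_k}\norm{w_n^\pm-U^\pm}_A\le\eta_k\qquad(1\le k\le n).
\]
In particular $w_{n+1}^\pm$ and $w_n^\pm$ differ by at most $\eta_{n+1}$ at time $\lambda_n$. The second part of Lemma \ref{lem:stab} gives
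\begin{equation}\label{cauchy}
\sup_{[\lambda_n,T]}\norm{w_{n+1}^\pm-w_n^\pm}_A\le C_1\cdots C_n\,\eta_{n+1}\le2^{-n}.
\end{equation}
So $w_n^\pm$ converges to a solution $w^\pm\in C((0,T];A)$, and
\begin{equation}\label{close}
\norm{w^\pm(t)-U^\pm(t)}_A\le t^7.
\end{equation}

\emph{Behavior at $t=0$.} By \eqref{close}, $\norm{w^\pm(t)-u^\pm(t)}_2\lesssim t^4$. Thus $w^\pm$ extends to an element of $C([0,T];L^2)$ with $w^\pm(0)=u_0$. Its mass is constant on $(0,T]$, hence on $[0,T]$. This proves (a).

The function $t\mapsto\int_\T|E\Psi(y,L_k^2t)|^6\,dy$ has period $2\pi L_k^{-2}$ and mean $\omega$. By \eqref{vL} and \eqref{param},
\[
\int_{I_k}\norm{v_{L_k}^\pm(t)}_6^6\,dt\lesssim\lambda_k^{24}\bigl(\lambda_k+L_k^{-2}\bigr)\lambda_k^{-21}\lesssim\lambda_k^4.
\]
This is summable in $k$. Since $u^\pm$ and $w^\pm-U^\pm$ are bounded, $w^\pm\in L^6([0,T]\times\T)$. In particular $|w^\pm|^4w^\pm\in L^1_tH^{-1}_x$. Letting the initial time tend to zero in Duhamel's formula gives \eqref{duhamel}. So $w^+$ and $w^-$ are $L^2$ solutions with datum $u_0$.

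\emph{The solutions are distinct.} Since $v^\pm(\lambda_k)=0$, \eqref{close} gives
\[
\norm{w^+(\lambda_k)-w^-(\lambda_k)}_2\ge\norm{u^+(\lambda_k)-u^-(\lambda_k)}_2-2\lambda_k^7\gtrsim\lambda_k^6
\]
for large $k$. If $w^+$ and $w^-$ agreed at one positive time, uniqueness in $A$ would make them agree on all of $(0,T]$. Hence they differ at every positive time.

\emph{Smooth approximation.} Let $V^{(n)}$ equal $V$ for $t\ge\lambda_n$ and zero for $t\le\lambda_n$. Then $V^{(n)}\in C([0,T];A)$, and $V^{(n)}\to V$ uniformly. Since $w_n^\pm(\lambda_n)=u^\pm(\lambda_n)\to u_0$ in $A$, for large $n$ the solution $w_n^\pm$ extends backwards to $t=0$ with potential $V^{(n)}$, and
\[
\sup_{[0,\lambda_n]}\norm{w_n^\pm-u_0}_A\to0.
\]
Together with \eqref{cauchy} and the continuity of $w^\pm$ at $t=0$, this shows that $w_n^\pm\to w^\pm$ in $C([0,T];L^2)$. For each $n$, approximate $w_n^\pm(0)$ in $A$ by smooth data, and $V^{(n)}$ in $C([0,T];A)$ by smooth real potentials. Continuous dependence in $A$ gives (b).
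\end{proof}

\end{document}
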